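\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Bx}{\mathrm{Box}}

\begin{document}

\title{One-way simulations and size-independent generalization bounds for quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the generalization error of a parameterized quantum circuit depends on the distance its parameters travel during training. The best previous bound of this kind charges the total distance $L$ as an additive error that does not decrease with the number $N$ of examples. We show that circuits whose rotation angles lie in prescribed intervals of total length $L$ have Rademacher complexity $O(L/\sqrt N)$, for any number of gates, qubits and layers. For every choice of the intervals we find the worst case Rademacher complexity up to a constant factor, and with it the sample complexity of agnostic learning. We also prove a bound that holds for all trained parameters simultaneously and is optimal on $\ell_1$-balls, and a size-independent bound for arbitrary trainable local channels. The upper bounds come from one-way protocols in which a player holding the parameters enables a player holding the data to estimate the output of the circuit without bias.
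\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Generalization bounds for quantum circuits}{Generalization bounds for quantum circuits}

\section{Introduction}

A basic task of learning theory is to bound the number of examples after which the performance of a model on its training data predicts its performance on new data. For parameterized quantum circuits this is usually done by counting gates, see e.g.~\cite{CD20,C22,O26}. Caro et al.~\cite{C22} show that a circuit with $T$ trainable local gates, each used at most $M$ times, has generalization error $O(\sqrt{T\log(MT)/N})$ on $N$ examples. A matching lower bound for gates that may be trained without restriction is reported in \cite[\S10.30.1]{S26}.

Counting says nothing when there are more parameters than examples, and this is a recognized weakness of the theory \cite{GEB24,R26}. For classical neural networks there are bounds that depend on the magnitude of the weights instead of their number \cite{B98,GRS18}. The corresponding problem for quantum circuits is to control generalization by the distance the gates move during training.

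The best answer so far is also due to Caro et al. If the gates move by $\Delta_1\ge\cdots\ge\Delta_T$ in diamond norm, then by \cite[Theorem 3]{C22} the generalization error is of order at most
\begin{equation}\label{eq:old}
\min_m\left\{\sqrt{\frac{m\log(MT)}{N}}+\tau_m\right\},\qquad \tau_m=M\sum_{t>m}\Delta_t .
\end{equation}
The term $\tau_m$ does not decrease with $N$, so the small changes can be discounted only if together they have almost no effect on the output (see also the survey \cite{Road}). If, for instance, each gate is used once and moves by $10/T$, then (\ref{eq:old}) is trivial unless $N=\Omega(T\log T)$. The authors of \cite{C22} observe better behaviour numerically and call for further investigation. The norm-based bounds of \cite{BKL21,R26} contain products of norms over the layers, and those of \cite{R26} also contain the number of nonzero parameters.

We solve this problem for circuits with trainable unitary gates. The fixed parts of the circuit may be arbitrary channels depending on the data. Suppose that parameter $k$ stays within distance $a_k$ of its initial value, where an angle that is used $M$ times counts $M$ times. Let $\lambda$ be the positive solution of $\sum_k\min(\lambda a_k,1)=\lambda^2$, and let
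\[K(a)=\sum_k\ln(1+\lambda a_k).\]
We show that the largest Rademacher complexity of such a circuit is
\[\Theta\left(\min\left\{1,\sqrt{K(a)/N}\right\}\right)\]
(Theorems \ref{thm:upper} and \ref{thm:lower}). Since $K(a)\le\|a\|_1^2$, the generalization error is $O(\|a\|_1/\sqrt N)$, whatever the size of the circuit. In the example above the necessary number of examples does not depend on $T$ at all. The bound remains finite for continuous control pulses, which have infinitely many parameters (Corollary \ref{cor:pulse}). For $K(a)\ge1$ the worst case sample complexity of agnostic learning with excess error $\epsilon$ is $\Theta(K(a)/\epsilon^2)$, even for learners that do not output a circuit (Corollary \ref{cor:minimax}).

Next we drop the assumption that the ranges are known before training. For unitary gates we replace $\tau_m$ in (\ref{eq:old}) by $(1+\tau_m)\sqrt{\log T/N}$, simultaneously for all trained parameters (Corollary \ref{cor:gates}). The underlying bound is optimal on $\ell_1$-balls (Corollary \ref{cor:balls}). Finally we consider arbitrary trainable local channels. Here $\tau_m$ can be replaced by $(1+\tau_m)^2\sqrt{\log(2+\tau_m)/N}$ (Theorem \ref{thm:channels}). For this last result we need the $\Delta_t$ to be fixed in advance, and we do not know whether the square is necessary.

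All upper bounds are proved by a one-way protocol between Alice, who knows the parameters, and Bob, who knows the data point. The connection between one-way communication and the VC-dimension is due to Kremer, Nisan, and Ron \cite{KNR99}, and protocols in which Alice sends rounded descriptions of quantum gates were used by Klauck \cite{K07} for quantum formulae. We measure messages by relative entropy, as in PAC-Bayesian analysis \cite{M99,LS02}. Ordinary rounding leaves an error that has to be traded against the length of the message. In our protocols Bob cancels this error exactly, and the range of his answer grows by a constant factor only. Cancellation of this kind is known from error mitigation \cite{TBG17} and from the angle interpolation of Koczor, Morton, and Benjamin \cite{KMB24}, and a cost quadratic in the total angle occurs in randomized Hamiltonian simulation \cite{C19,KK24}. Our lower bounds use cosines of linear forms in the parameters, as does \cite{S26}. The case where every parameter ranges over a full period is covered by \cite{C22,S26} and is not new.

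Section 2 contains the definitions and some standard facts. In \S3 we describe the method and treat prescribed parameter ranges. The bounds for trained parameters and for channels follow in \S4, the lower bounds in \S5. We close with open problems in \S6.

\section{Preliminaries}

\subsection{Generalization}

A model is a bounded function $F(\theta,z)$ of a hypothesis $\theta\in\Theta$ and a data point $z$. The data point may include a label, and then $F$ is a loss. All functions are assumed to be measurable.

\begin{definition}
Let $z_1,\ldots,z_N$ be drawn independently from a distribution $D$. The generalization error of $\theta$ is
\[\gen(\theta)=\E_{z\sim D}F(\theta,z)-\frac1N\sum_jF(\theta,z_j).\]
With independent uniform signs $\sigma_j$, the Rademacher complexity of $F$ on $\Theta$ is
\[R_N(F,\Theta)=\sup_{z_1,\ldots,z_N}\E_\sigma\sup_{\theta\in\Theta}\frac1N\sum_j\sigma_jF(\theta,z_j).\]
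\end{definition}

The following is standard \cite{BM02,BLM13}.

\begin{fact}\label{fact:rad}
$\E\sup_\theta\gen(\theta)\le2R_N(F,\Theta)$. If $|F|\le1$, then with probability at least $1-\delta$
\[\sup_\theta|\gen(\theta)|\le2R_N(F,\Theta)+\sqrt{2\ln(2/\delta)/N}.\]
\end{fact}

\subsection{Relative entropy and concentration}

We write $\KL(Q\|P)$ for relative entropy with natural logarithms. Both of the next facts can be found in \cite{BLM13}.

\begin{fact}\label{fact:dv}
For all distributions $P,Q$ and bounded $g$ we have
\[\E_Q\,g\le\KL(Q\|P)+\ln\E_P\,e^g.\]
\end{fact}

\begin{fact}\label{fact:bd}
Let $\Phi$ be a function of $N$ independent variables that changes by at most $2B/N$ when one of them is changed. Then $\E\,e^{s(\Phi-\E\Phi)}\le e^{s^2B^2/(2N)}$ for all real $s$.
\end{fact}

\subsection{Parameterized quantum circuits}

For background see \cite{W18}. The spread of a Hermitian matrix is the difference between its largest and smallest eigenvalues.

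\begin{definition}
A circuit model with parameters $\theta\in\R^T$ assigns to each data point $z$ a finite dimensional state $\rho$, an observable $O$ with $\|O\|\le1$, and a finite sequence of gates. A gate is either a channel independent of $\theta$ or a unitary
\[\exp\Big(-i\Big(H_0+\sum_k\theta_kH_k\Big)\Big)\]
with Hermitian $H_0,\ldots,H_T$. All these objects may depend on $z$. The value $F(\theta,z)$ is the expectation of $O$ after the gates have been applied to $\rho$.

Parameter $k$ has speed at most $M_k$ if, for every $z$, the spreads of the matrices $H_k$ of all gates sum to at most $M_k$.
\end{definition}

For example, an angle that occurs in $M$ Pauli rotations $e^{-i\theta P/2}$ has speed at most $M$. Data re-uploading, noise, intermediate measurements, and joint processing of several runs are all allowed.

Fix an initial point $\theta^0$ before the data are seen, and let $u_k=M_k(\theta_k-\theta^0_k)$. In these coordinates we have a circuit model with initial point $0$ and all speeds at most $1$. We call such a model {\em normalized}. For $\Theta\subseteq\R^T$ let $R^*_N(\Theta)$ be the supremum of $R_N(F,\Theta)$ over all normalized circuit models $F$.

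Until \S4.2 the upper bounds use only the following property of circuits.

\begin{lemma}\label{lem:smooth}
If $F$ is a normalized circuit model, then $|\partial^\alpha F(u,z)|\le1$ for all $u\in\R^T$, all $z$, and all multi-indices $\alpha$.
\end{lemma}

\begin{proof}
Consider linear maps on Hermitian matrices, with the norm induced by the trace norm. Channels have norm $1$. A trainable gate acts as $\exp({\cal L}_0+\sum_ku_k{\cal L}_k)$ with ${\cal L}_k=-i[H_k,\cdot\,]$. Adding a multiple of the identity to $H_k$ shows that $\|{\cal L}_k\|$ is at most the spread $m_k$ of $H_k$.

Replace $u$ by $u+x$ and expand the gate in its Dyson series in $x$. The coefficient of $x^\alpha$ is a sum of $|\alpha|!/\alpha!$ integrals over a simplex of volume $1/|\alpha|!$. Each integrand is a product of unitary channels and $\alpha_k$ copies of ${\cal L}_k$ for each $k$. So the norm of the coefficient is at most $m^\alpha/\alpha!$, which is the corresponding coefficient of $\exp(\sum_km_kx_k)$.

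Multiply over all gates. Since the speeds are at most $1$, the coefficient of $x^\alpha$ in $F(u+x,z)$ has absolute value at most $1/\alpha!$.
\qquad\end{proof}

\section{The general upper bound method and prescribed ranges}

We first explain how a one-way protocol bounds the generalization error. Then we give a protocol for parameters that lie in a box.

\subsection{One-way simulations}

\begin{definition}
A one-way simulation of amplitude $B$ consists of a set $Y$ of messages, a distribution $P$ on $Y$ (the prior), and a function $h(y,z)$ with $|h|\le B$ (Bob's answer). A distribution $Q$ on $Y$ represents the hypothesis $\theta$ if
\[\E_{y\sim Q}\,h(y,z)=F(\theta,z)\quad\mbox{for all }z.\]
The cost of $Q$ is $\KL(Q\|P)$.
\end{definition}

If $Y$ is finite and $P$ is uniform, the cost is at most $\ln|Y|$, the length of the message. Bob's answer need not be the output of any circuit. The next lemma is the usual PAC-Bayesian argument, applied to $h$.

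\begin{lemma}\label{lem:method}
Consider a one-way simulation of amplitude $B$.
\begin{remunerate}
\item If every $\theta\in\Theta$ is represented at cost at most $K$, then
\[R_N(F,\Theta)\le B\sqrt{2K/N}.\]
\item With probability at least $1-\delta$ over the sample, every $\theta$ and every $Q$ representing it satisfy
\[|\gen(\theta)|\le2B\sqrt{(\KL(Q\|P)+\ln(2/\delta))/N}.\]
\end{remunerate}
\end{lemma}

\begin{proof}
Fix $z_1,\ldots,z_N$ and let $X(y)=\frac1N\sum_j\sigma_jh(y,z_j)$. By Fact \ref{fact:dv}, for all $s>0$ and $\theta\in\Theta$,
\[\frac sN\sum_j\sigma_jF(\theta,z_j)\le K+\ln\E_P\,e^{sX}.\]
Take the supremum over $\theta$ and the expectation over $\sigma$. By Jensen's inequality and Fact \ref{fact:bd} we obtain $sR_N\le K+s^2B^2/(2N)$. Optimizing $s$ gives the first statement.

For the second let $X(y)=\E_zh(y,z)-\frac1N\sum_jh(y,z_j)$. Over the choice of the sample, $\E\,e^{sX(y)}\le e^{s^2B^2/(2N)}$. Averaging over a centered Gaussian $s$ of variance $N/(2B^2)$ gives $\E\,e^{NX(y)^2/(4B^2)}\le\sqrt2$. So with probability at least $1-\delta$ we have $\E_P\,e^{NX^2/(4B^2)}\le2/\delta$. In that event, since $\gen(\theta)=\E_QX$,
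\[\frac{N\gen(\theta)^2}{4B^2}\le\E_Q\frac{NX^2}{4B^2}\le\KL(Q\|P)+\ln(2/\delta)\]
by Fact \ref{fact:dv}.
\qquad\end{proof}

\subsection{A simulation with Gaussian messages}

Alice sends her parameters with Gaussian noise added. Bob undoes the effect of the noise by running the heat equation backwards.

\begin{lemma}\label{lem:heat}
Let $F$ be a normalized circuit model and let $\sum_ks_k^2\le1$. Let $G$ have independent centered Gaussian coordinates of variances $s_k^2$. There is a function $h$ with $|h|\le\sqrt e$ such that $\E\,h(u+G,z)=F(u,z)$ for all $u$ and $z$.
\end{lemma}

\begin{proof}
Let $c_\alpha=\prod_k(s_k^2/2)^{\alpha_k}/\alpha_k!$, so that $\sum_\alpha c_\alpha\le\sqrt e$. Define
\[h=\sum_\alpha(-1)^{|\alpha|}c_\alpha\,\partial^{2\alpha}F .\]
By Lemma \ref{lem:smooth} the series and all its termwise derivatives converge uniformly, and $h$ and all its derivatives are bounded by $\sqrt e$.

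Hence $h(u+G,z)$ equals its Taylor series at $u$, and the series is dominated by the integrable function $\sqrt e\,e^{\|G\|_1}$. Odd moments of $G$ vanish, and $\E\,G^{2\beta}/(2\beta)!=c_\beta$. Therefore
\[\E\,h(u+G,z)=\sum_{\alpha,\beta}(-1)^{|\alpha|}c_\alpha c_\beta\,\partial^{2(\alpha+\beta)}F(u,z).\]
This series converges absolutely. By the binomial theorem the terms with $\alpha+\beta=\gamma$ cancel for every $\gamma\ne0$. What remains is $F(u,z)$.
\qquad\end{proof}

It remains to distribute the noise among the coordinates. A parameter with range $0$ can be deleted, so we assume that all ranges are positive.

\begin{definition}\label{def:K}
For $a\in(0,\infty)^T$ let $\Bx(a)=\prod_k[-a_k,a_k]$. Let $\lambda$ be the positive solution of
\begin{equation}\label{eq:lambda}
\sum_k\min(\lambda a_k,1)=\lambda^2,
\end{equation}
and let $K(a)=\sum_k\ln(1+\lambda a_k)$.
\end{definition}

Equation (\ref{eq:lambda}) says that $\lambda=\sum_k\min(a_k,1/\lambda)$. The right side is positive, continuous and nonincreasing in $\lambda$, so there is exactly one solution. Moreover $\lambda\le\|a\|_1$, and so $K(a)\le\lambda\|a\|_1\le\|a\|_1^2$. If all ranges are equal to $r$, then
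\begin{equation}\label{eq:equal}
K(a)=\begin{cases}T\ln(1+Tr^2)&\mbox{if }r\le1/\sqrt T,\\ T\ln(1+r\sqrt T)&\mbox{if }r\ge1/\sqrt T.\end{cases}
\end{equation}
The first expression is of order $\|a\|_1^2$. For $r=\pi M$ the second is of order $T\log(2MT)$.

\begin{theorem}\label{thm:upper}
For all $a$ and $N$,
\[R^*_N(\Bx(a))\le\sqrt{\frac{2eK(a)}N}\le\sqrt{2e}\,\frac{\|a\|_1}{\sqrt N}.\]
\end{theorem}

\begin{proof}
Let $s_k^2=\min(\lambda a_k,1)/\lambda^2$. These numbers sum to $1$. Alice sends $u+G$ and Bob answers with the function $h$ of Lemma \ref{lem:heat}. The prior has independent centered Gaussian coordinates of variances $s_k^2+a_k^2$. For $|u_k|\le a_k$ the cost of coordinate $k$ is
\[\frac12\left[\ln\Big(1+\frac{a_k^2}{s_k^2}\Big)+\frac{s_k^2+u_k^2}{s_k^2+a_k^2}-1\right]\le\frac12\ln\Big(1+\frac{a_k^2}{s_k^2}\Big).\]
As $a_k^2/s_k^2=\max(\lambda a_k,\lambda^2a_k^2)$, this is at most $\ln(1+\lambda a_k)$. Now apply Lemma \ref{lem:method} with $B=\sqrt e$.
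\qquad\end{proof}

Because the number of parameters does not appear in the last bound, we may pass to continuous time.

\begin{corollary}\label{cor:pulse}
Let $F(v,z)$ be the expectation of an observable of norm at most $1$ after a finite dimensional system evolves for time $\tau$ under $H_0+\sum_lv_l(t)H_l$. The initial state, the observable and the finitely many matrices $H_l$ may depend on $z$. Let the spread of $H_l$ be at most $w_l$ for $l\ge1$. On the set of all measurable controls with $|v_l(t)|\le1$, the Rademacher complexity of $F$ is at most $\sqrt{2e}\,\tau\sum_lw_l/\sqrt N$.
\end{corollary}

\begin{proof}
Controls that are constant on each of $2^j$ equal intervals form a circuit model with $\|a\|_1=\tau\sum_lw_l$. These classes increase with $j$. Their union is $L^1$-dense in the set of all controls, and $F$ is continuous in $L^1$. So for each sample the bound of Theorem \ref{thm:upper} passes to the limit.
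\qquad\end{proof}

\section{More upper bounds}

\subsection{Bounds in terms of the trained parameters}

In Theorem \ref{thm:upper} the noise levels are tuned to the box. When it is not known which parameters will move, Alice needs messages that say nothing about most coordinates. She obtains them by rounding to a grid. For $u\in\R^T$ call $n\in\{1,\ldots,T\}$ {\em admissible} if
\[\sum_k\min(\sqrt n\,|u_k|,1)\le n.\]
Note that $n=T$ is always admissible.

\begin{theorem}\label{thm:trained}
Every normalized circuit model has a one-way simulation of amplitude $\sqrt e$ in which, for every $u\in\R^T$ and every admissible $n$, the hypothesis $u$ is represented at cost at most
\[\kappa(u,n)=10\,n\ln\frac{eT}n+4\sum_k\ln(1+\sqrt n\,|u_k|).\]
Consequently, with probability at least $1-\delta$, all $u$ and all admissible $n$ satisfy
\[|\gen(u)|\le2\sqrt e\,\sqrt{(\kappa(u,n)+\ln(2/\delta))/N}.\]
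\end{theorem}

\begin{proof}
Consider first one coordinate. Write $\sqrt n\,u_k=j+p$ with $j$ an integer and $0\le p<1$. For a smooth function $\phi$, the remainder formula of linear interpolation reads
\begin{equation}\label{eq:green}
\phi(u_k)=(1-p)\,\phi\Big(\frac j{\sqrt n}\Big)+p\,\phi\Big(\frac{j+1}{\sqrt n}\Big)-\frac1n\int_0^1g_p(t)\,\phi''\Big(\frac{j+t}{\sqrt n}\Big)dt,
\end{equation}
where $g_p(t)=\min(p,t)(1-\max(p,t))$. We have $0\le g_p\le1$ and $\int_0^1g_p=p(1-p)/2$.

A {\em symbol} is either an integer or a marked real number. Let $\nu_k$ be the measure on symbols with mass $1-p$ at $j$, mass $p$ at $j+1$, and density $g_p(t)/n$ at the marked number $j+t$ for $0\le t\le1$. Put $w_k=\sqrt n\,|u_k|$ and $w_k'=\min(w_k,1)$. Then $p(1-p)\le w'_k$, so the total mass $m_k$ of $\nu_k$ lies between $1$ and $1+w_k'/(2n)$. Since $n$ is admissible, $\prod_km_k\le\sqrt e$.

With probability $\prod_km_k/\sqrt e$ Alice sends $n$ and independent symbols $y_k$ drawn from $\nu_k/m_k$. Otherwise she sends $\bot$, and Bob answers $0$. If he receives $n$ and $y$, and $S$ is the set of marked coordinates, he answers
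\[\sqrt e\,(-1)^{|S|}\Big(\prod_{k\in S}\partial_k^2\Big)F\big(y/\sqrt n,z\big).\]
By Lemma \ref{lem:smooth} the amplitude is $\sqrt e$. Applying (\ref{eq:green}) in every coordinate shows that the expected answer is $F(u,z)$.

The prior gives weight $2^{-n-1}$ to each $n$ and the remaining weight, at least $1/2$, to $\bot$. Given $n$, let $q=n/(2T)$ and draw the symbols independently as follows. The integer $0$ has mass $1-q$, an integer $v\ne0$ has mass $q/(4|v|(|v|+1))$, and the marked number $s$ has density $q/(4(1+|s|)^2)$.

We bound the cost of coordinate $k$. The atoms and the density of $\nu_k/m_k$ are at most $1$. So the logarithm of the likelihood ratio at the integer $0$ is at most $-\ln(1-q)\le2q$. All other symbols that occur have absolute value at most $w_k+1$, and at these the logarithm is at most
\[\ln\frac{4(w_k+2)^2}q\le\ln\frac{16}q+2\ln(1+w_k).\]
The other symbols have total probability at most $2w'_k$: if $w_k<1$, then the nonzero integer among $j,j+1$ has $\nu_k$-mass $w_k$ and the marked numbers have mass at most $w_k$. Thus coordinate $k$ costs at most $2q+2w'_k\ln(16/q)+4\ln(1+w_k)$.

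Sending $n$ or $\bot$ adds at most $(n+1)\ln2$. The total is at most
\[(n+1)\ln2+n+2n\ln\frac{32T}n+4\sum_k\ln(1+w_k)\le\kappa(u,n).\]
The last claim follows from Lemma \ref{lem:method}.
\qquad\end{proof}

We can now compare with (\ref{eq:old}).

\begin{corollary}\label{cor:gates}
Consider a circuit with $T\ge2$ trainable unitary gates on $O(1)$ qubits each, every gate being used at most $M$ times. With probability at least $1-\delta$ the following holds for all settings of the gates. If their diamond distances from the initial gates are $\Delta_1\ge\cdots\ge\Delta_T$ and $\tau_m=M\sum_{t>m}\Delta_t$, then the generalization error is
\[O\left(\min_m\sqrt{\frac{m\log(MT)+(1+\tau_m^2)\log T+\log(1/\delta)}N}\right).\]
\end{corollary}

\begin{proof}
A unitary at diamond distance $\Delta$ from the initial gate $U^0$ equals $e^{-iH}U^0$ up to a phase, with $\|H\|=O(\Delta)$. Take the Pauli coefficients of the matrices $H$ as parameters. We get a normalized model with $T'=O(T)$ parameters and $\|u\|_\infty=O(M)$. After removing $m'=O(m)$ coordinates of $u$, the rest has $\ell_1$-norm $\tau=O(\tau_m)$.

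Let $n_0=2m'+\lceil4\tau^2\rceil+1$ and $n=\min(n_0,T')$. Since $m'+\sqrt{n_0}\,\tau\le n_0$, the number $n$ is admissible. Furthermore
\[\kappa(u,n)\le10n_0\ln(eT')+4m'\ln(1+\sqrt{T'}\|u\|_\infty)+4\sqrt{n_0}\,\tau ,\]
which is $O(m\log(MT)+(1+\tau_m^2)\log T)$.
\qquad\end{proof}

\subsection{Trainable channels}

A channel given by a unitary dilation is covered by the results above, but its parameters may move much further than its diamond distance. We therefore give a separate protocol for channels. It rests on the fact that all channels in a small ball nearly contain one common channel as a component of large weight.

For a map ${\cal G}$ on $d\times d$ matrices let $J({\cal G})=\sum_{i,j}|i\rangle\langle j|\otimes{\cal G}(|i\rangle\langle j|)$ be its Choi matrix. We use the following standard properties \cite{W18}. First, $\|{\cal G}\|_\diamond\le\|J({\cal G})\|_1\le d\,\|{\cal G}\|_\diamond$. Second, if $J({\cal G})\succeq0$ and its partial trace over the output is $cI$, then ${\cal G}$ is $c$ times a channel and has diamond norm $c$.

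\begin{lemma}\label{lem:common}
Let ${\cal G}^0$ be a channel on $d\times d$ matrices, let $r>0$ and $0<\gamma\le1$, and assume that $p=4d^4r/\gamma^3\le1$. There is a channel ${\cal Y}$ such that every channel ${\cal G}$ with $\|{\cal G}-{\cal G}^0\|_\diamond\le r$ satisfies
\[\|{\cal G}-(1-p){\cal Y}\|_\diamond\le p+4d^2r\gamma .\]
\end{lemma}

\begin{proof}
Let $J$ and $J^0$ be the Choi matrices, so that $\|J-J^0\|\le dr$. Put $s=2dr/\gamma$ and $\eta=dr\gamma$, and let $Y$ be the positive part of $J^0-sI$.

Write $J-Y$ in block form with respect to the support of $Y$ and its complement. The first diagonal block is at least $(s-dr)I\succeq(dr/\gamma)I$. The second is a diagonal block of $J$, hence positive semidefinite. The off-diagonal block is that of $J-J^0$ and has norm at most $dr$. Since $(dr/\gamma)\eta=(dr)^2$, it follows that
\begin{equation}\label{eq:Y}
J-Y+\eta I\succeq0 .
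\end{equation}

Let $A$ be the partial trace of $Y$ over the output. From $0\preceq J^0-Y\preceq sI$ we get $(1-ds)I\preceq A\preceq I$, and $ds\le p/2\le1/2$. So $E=(A^{-1/2}-I)\otimes I$ has norm at most $ds$. The matrix $\hat Y=(I+E)Y(I+E)$ is the Choi matrix of a channel ${\cal Y}$, which does not depend on ${\cal G}$.

We have $\hat Y\preceq(1+p)Y+(1+1/p)EYE$ and $\|Y\|\le d$. Hence
\[(1-p)\hat Y\preceq Y+\frac{d^3s^2}p\,I=Y+\eta I .\]
Together with (\ref{eq:Y}) this shows $J-(1-p)\hat Y+2\eta I\succeq0$. The partial trace of this matrix is $(p+2d\eta)I$, so the corresponding map has diamond norm $p+2d\eta$. The map with Choi matrix $2\eta I$ has diamond norm $2d\eta$. The triangle inequality gives the bound $p+4d\eta$.
\qquad\end{proof}

In the next theorem the circuit for a data point consists of arbitrary fixed channels and at most $M$ uses of each of the trainable channels ${\cal G}_1,\ldots,{\cal G}_T$. These act on subsystems of dimension $d$.

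\begin{theorem}\label{thm:channels}
Fix channels ${\cal G}^0_t$ and numbers $\Delta_1\ge\cdots\ge\Delta_T\ge0$. Let ${\cal G}_t$ range over all channels with $\|{\cal G}_t-{\cal G}_t^0\|_\diamond\le\Delta_t$, and let $\tau_m=M\sum_{t>m}\Delta_t$. For every $0\le m\le T$ the Rademacher complexity is
\[O\left(\sqrt{\frac{m\ln(1+2mM)}N}+(1+\tau_m)^2\sqrt{\frac{\ln(2+\tau_m)}N}\right),\]
where the constant depends on $d$ only.
\end{theorem}

\begin{proof}
For $t\le m$ Alice names a channel within distance $1/(mM)$ of ${\cal G}_t$ from a fixed net. By the volume bound for nets this costs at most $\ell_0=md^4\ln(1+2mM)$.

From now on treat the $M$ possible uses of each channel as separate gates. Gate $i$ lies within a known distance $r_i$ of a channel known to Bob, and $\sum_ir_i\le L=1+\tau_m$. Gates with $r_i=0$ are fixed and can be ignored. Let $\gamma=1/(d^4L)$ and $p_i=\min(1,4d^4r_i/\gamma^3)$. Then $\sum_ip_i\le4/\gamma^4$. By Lemma \ref{lem:common} gate $i$ can be written as
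\[(1-p_i){\cal Y}_i+p_i{\cal W}_i,\qquad\|{\cal W}_i\|_\diamond\le1+\gamma^4,\]
where ${\cal Y}_i$ is a channel known to Bob. (If $p_i=1$, then ${\cal W}_i$ is the gate itself.)

Choose a set $S$ of gates, including $i$ independently with probability $p_i$. For $i\in S$, Alice expands the Hermitian matrix $J({\cal W}_i)$ in a fixed orthonormal basis. She rounds each of the $d^4$ coordinates independently and without bias to a neighbouring multiple of $\gamma^4/d^3$. This changes the Frobenius norm by at most $\gamma^4/d$, and hence the diamond norm by at most $\gamma^4$. The rounded map has diamond norm at most $1+2\gamma^4$, and it lies in a fixed set whose size has logarithm $\ell=O(\ln(1+L))$. She sends the rounded maps. Bob evaluates the circuit with these maps at the gates in $S$ and with ${\cal Y}_i$ elsewhere.

Let $F_S$ be his expected answer for fixed $S$. The output is linear in each gate, so $F=\E_SF_S$. The distribution of $S$ does not depend on the hypothesis, and therefore $R_N(F)\le\E_SR_N(F_S)$. Lemma \ref{lem:method} with a uniform prior gives
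\[R_N(F_S)\le(1+2\gamma^4)^{|S|}\sqrt{2(\ell_0+\ell|S|)/N}.\]
Finally $\E|S|\le4/\gamma^4$ and $\E(1+2\gamma^4)^{2|S|}\le\prod_i(1+8\gamma^4p_i)\le e^{32}$. The theorem follows by the Cauchy--Schwarz inequality.
\qquad\end{proof}

\section{Lower bounds}

\subsection{The circuits and two lemmas}

A single layer of rotations suffices for all our lower bounds.

\begin{definition}\label{def:ghz}
Let $M_1,\ldots,M_T$ be positive integers. The cosine model has $T$ groups of qubits, of sizes $M_k$. A data point consists of a string $w$ with one bit per qubit and a phase $\beta\in\{0,-\pi/2\}$. The input state is $(|w\rangle+e^{i\beta}|\bar w\rangle)/\sqrt2$, where $\bar w$ is the complement of $w$. Every qubit in group $k$ is rotated by $\exp(-iu_kZ/(2M_k))$. The observable is $X\otimes\cdots\otimes X$.
\end{definition}

This model is normalized. Let $\varphi_k$ be the average of $(-1)^{w_i}$ over group $k$. Then
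\[F(u,(w,\beta))=\cos(\langle\varphi,u\rangle+\beta),\]
and $\varphi$ can be any vector with $\varphi_k\in\{-1,-1+2/M_k,\ldots,1\}$. We choose the data at random, which is allowed since $R_N$ is a supremum over samples.

The first lemma combines a second moment estimate with concentration, in the manner of \cite{F90}.

\begin{lemma}\label{lem:plant}
Let $W,W_1,\ldots,W_N$ be independent and identically distributed. Let $g_u$ be functions with values in $[-1,1]$ such that $\E\,g_u(W)=0$ and $\E\,g_u(W)^2=v$ for all $u$. Put $C(u,u')=\E\,g_u(W)g_{u'}(W)$. Let $0<\epsilon\le1$, let $u,u'$ be drawn independently from some distribution, and let $\chi=\E_{u,u'}(1+\epsilon^2C(u,u'))^N$. Then
\[\E\sup_u\frac1N\sum_jg_u(W_j)\ge\epsilon v-\sqrt{2\ln\chi/N}.\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the supremum and $P$ the distribution of $(W_1,\ldots,W_N)$. Let $Q$ have density $f=\E_u\prod_j(1+\epsilon g_u(W_j))$ with respect to $P$. Under $Q$ one first draws $u$, and then every $g_u(W_j)$ has mean $\epsilon v$. So $\E_Q\Phi\ge\epsilon v$.

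By Jensen's inequality, $\KL(Q\|P)=\E_Q\ln f\le\ln\E_Pf^2=\ln\chi$. Facts \ref{fact:dv} and \ref{fact:bd} give $s(\E_Q\Phi-\E_P\Phi)\le\ln\chi+s^2/(2N)$ for all $s>0$. Optimizing $s$ proves the lemma.
\qquad\end{proof}

Let $S_1,\ldots,S_b$ be independent sums of $N$ uniform signs, and put $\mu_b=\E\max_k|S_k|/N$. We need the familiar estimates
\begin{equation}\label{eq:mu}
\mu_b\ge\frac1{\sqrt{3N}},\qquad\mu_b\ge\frac16\min\left\{1,\sqrt{\ln(eb)/N}\right\}.
\end{equation}
The first follows from $\E S_1^2=N$, $\E S_1^4\le3N^2$ and H\"older's inequality. For $b\ge2$ apply Lemma \ref{lem:plant} to the coordinates of a uniform $W\in\{\pm1\}^b$, with $u$ uniform and $\epsilon=\min\{1,\sqrt{\ln b/N}\}$. Then $\chi\le2$, so $\epsilon\le\mu_b+1.18/\sqrt N\le4\mu_b$. The second estimate follows since $\ln(eb)\le2\max(1,\ln b)$.

The next lemma shows that many small angles can cooperate.

\begin{lemma}\label{lem:small}
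Consider $m$ disjoint blocks of $b$ coordinates each, and numbers $c_i>0$ with $\sum_ic_i^2\le1$. Suppose that $\Theta$ contains all vectors that have one nonzero coordinate in each block, of absolute value at most $c_i$ in block $i$, and vanish outside the blocks. Then the cosine model satisfies
\[R_N(F,\Theta)\ge0.42\min\Big\{1,\mu_b\sum_ic_i\Big\}.\]
\end{lemma}

\begin{proof}
For the $j$th data point choose $\varphi_j$ uniformly from $\{\pm1\}^T$ and $\beta=-\pi/2$. The signs $X_{jk}=\sigma_j\varphi_{jk}$ are independent and uniform, and the $j$th term of the Rademacher sum is $\sin(\sum_kX_{jk}u_k)$.

Write $\mu=\mu_b$ and $t=\min\{1,1/(\mu\sum_ic_i)\}$. In block $i$ choose the coordinate $k$ and the sign $\eta$ that maximize $\eta\sum_jX_{jk}$, breaking ties at random, and set $u_k=\eta tc_i$. Fix $j$. The signs $\xi_i=\eta X_{jk}$ from different blocks are independent. By symmetry in $j$ each has mean $\mu$. Hence
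\[\E\sin\Big(t\sum_ic_i\xi_i\Big)=\mathrm{Im}\prod_i\big(\cos(tc_i)+\sqrt{-1}\,\mu\sin(tc_i)\big).\]
The modulus of the product is at least $\prod_i\cos(tc_i)\ge1-\sum_ic_i^2/2\ge1/2$. Its argument is $\sum_i\arctan(\mu\tan(tc_i))$.

For $x\in[0,1]$ we have $\mu x\le\arctan(\mu\tan x)\le\mu x\tan1$, by concavity of $\arctan$ and convexity of $\tan$. Let $y=t\mu\sum_ic_i=\min\{1,\mu\sum_ic_i\}$. The argument lies between $y$ and $y\tan1<\pi/2$. So the expectation is at least $(\sin y)/2\ge0.42\,y$.
\qquad\end{proof}

\subsection{Boxes and balls}

\begin{theorem}\label{thm:lower}
For all $a$ and $N$, and all positive integers $M_k\ge a_k/\pi$, the cosine model satisfies
\[R_N(F,\Bx(a))\ge\frac1{50}\min\left\{1,\sqrt{K(a)/N}\right\}.\]
\end{theorem}

\begin{proof}
Let $\lambda$ be as in Definition \ref{def:K}. Put $I=\{k:\lambda a_k>1\}$ and $D=\sum_{k\in I}\ln(\lambda a_k)$. By (\ref{eq:lambda}) we have $|I|\le\lambda^2$ and $K(a)\le\lambda^2+D$.

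Apply Lemma \ref{lem:small} with $b=1$ and $c_k=\min(a_k,1/\lambda)$. Here $\sum_kc_k=\lambda$ and $\sum_kc_k^2\le\sum_kc_k/\lambda=1$. With (\ref{eq:mu}) we get
\begin{equation}\label{eq:first}
R_N\ge0.24\min\{1,\lambda/\sqrt N\}.
\end{equation}
If $D<100\lambda^2$, then $K(a)\le101\lambda^2$ and we are done. So assume $D\ge100\lambda^2$. Then $I$ is not empty and $\lambda\ge1$. If $N<100$, (\ref{eq:first}) again suffices. So assume also $N\ge100$.

We use Lemma \ref{lem:plant} with $W=(\varphi,\beta,\sigma)$, where all $\varphi_k$, $\beta$ and $\sigma$ are independent and uniform on their possible values. Let $g_u(W)=\sigma\cos(\langle\varphi,u\rangle+\beta)$. Then $v=1/2$ and $C(u,u')=\Psi(u-u')/2$, where
\[\Psi(x)=\prod_k\psi_k(x_k),\qquad\psi_k(x)=\E\cos(\varphi_kx)=\frac{\sin((M_k+1)x/M_k)}{(M_k+1)\sin(x/M_k)}.\]
Draw the $u_k$ independently and uniformly from $[-a_k/4,a_k/4]$ for $k\in I$, and set $u_k=0$ otherwise. For $k\in I$ the difference $u_k-u'_k$ has density at most $2/a_k$ and absolute value at most $\pi M_k/2$.

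For $|x|\le\pi/2$ we have $0\le\cos x\le1-4x^2/\pi^2$. Since $\E\varphi_k^2\ge1/3$, this gives $0\le\psi_k(x)\le e^{-4x^2/(3\pi^2)}$ in that range. For $\pi/2\le|x|\le\pi M_k/2$ the closed formula gives $|\psi_k(x)|\le\pi/(2|x|)$. Hence for every integer $p\ge1$
\[\E\,\psi_k(u_k-u_k')^{2p}\le\frac2{a_k}\left(\sqrt{\frac{3\pi^3}{8p}}+\frac\pi{2p-1}\right)\le\frac{14}{a_k\sqrt p}.\]
Take $p=\lceil\lambda^2\rceil\le2\lambda^2$. By Markov's inequality
\[\Pr[\Psi(u-u')>1/16]\le16^{2p}\prod_{k\in I}\frac{14}{\lambda a_k}\le e^{14\lambda^2-D}\le e^{-D/2}.\]

Let $\epsilon=\min\{1,\sqrt{D/N}\}$. Then
\[\chi\le e^{\epsilon^2N/32}+e^{-D/2}e^{\epsilon^2N/2}\le2e^{\epsilon^2N/32}.\]
Lemma \ref{lem:plant} yields $R_N\ge\epsilon/2-\epsilon/4-\sqrt{2\ln2/N}$. As $\epsilon\sqrt N\ge10$, this is at least $\epsilon/8$. The theorem follows because $K(a)\le1.01D$.
\qquad\end{proof}

In particular the bound is attained when parameter $k$ is the angle of $M_k$ ordinary one-qubit rotations and ranges over any interval of length at most $2\pi$. We can also settle the two most common norm constraints.

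\begin{corollary}\label{cor:balls}
In the following cases $R_N^*(\Theta)$ is within a constant factor of $\min\{1,\sqrt{K/N}\}$.
\begin{remunerate}
\item $\Theta=\{u:\|u\|_1\le L\}$ with $1\le L^2\le T$, and $K=L^2\ln(eT/L^2)$.
\item $\Theta=\{u:\|u\|_1\le L\}$ with $L^2\ge T$, and $K=T\ln(eL^2/T)$.
\item $\Theta=\{u:\|u\|_2\le L\}$ with $L>0$, and $K=T\ln(1+L^2)$.
\end{remunerate}
\end{corollary}

\begin{proof}
In the first case $n=\lceil L^2\rceil$ is admissible for all $u\in\Theta$, and $\kappa(u,n)\le14n\ln(eT/n)=O(K)$. So Theorem \ref{thm:trained} and Lemma \ref{lem:method} give the upper bound. For the lower bound use Lemma \ref{lem:small} and (\ref{eq:mu}) with $m=\lfloor L^2\rfloor$, $b=\lfloor T/m\rfloor$ and $c_i=1/\sqrt m$.

In the second case take $n=T$. By concavity $\kappa(u,T)\le10T+4T\ln(1+L/\sqrt T)=O(K)$. The ball contains the box with all ranges $L/T$, and Theorem \ref{thm:lower} with (\ref{eq:equal}) gives the lower bound.

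In the third case use Lemma \ref{lem:heat} with $s_k^2=1/T$ and a Gaussian prior of variance $(1+L^2)/T$ in each coordinate. The computation in the proof of Theorem \ref{thm:upper} bounds the cost by $K/2$. The ball contains the box with all ranges $L/\sqrt T$, for which $K(a)\ge K/2$ by (\ref{eq:equal}).
\qquad\end{proof}

So the factor $\log T$ is the true price of not knowing in advance which parameters will move. A bound on the Euclidean norm does not give independence of the size.

\subsection{Sample complexity}

Let examples $(x,y)$ carry labels $y\in\{\pm1\}$. The error of a predictor $g$ with values in $[-1,1]$ is $\E(1-yg(x))/2$. For $g=F(u,\cdot)$ and an observable with eigenvalues $\pm1$, this is the probability that one measurement returns the wrong label. The excess error of $g$ is its error minus the least error of $F(u,\cdot)$ over $u\in\Bx(a)$.

\begin{corollary}\label{cor:minimax}
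For every normalized circuit model, minimizing the empirical error over $\Bx(a)$ gives expected excess error at most $\sqrt{2eK(a)/N}$. If $K(a)\ge1$, there is a normalized circuit model for which every learner has expected excess error $\Omega(\min\{1,\sqrt{K(a)/N}\})$ on some distribution. This holds even if the learner sees classical descriptions of the inputs and may output any predictor.
\end{corollary}

\begin{proof}
The loss $(1-yF)/2$ has half the Rademacher complexity of $F$. So the first statement follows from Fact \ref{fact:rad} and Theorem \ref{thm:upper}.

Let $n=\lceil K(a)\rceil$ and $c=1/71$. By Theorem \ref{thm:lower} there are inputs $x_1,\ldots,x_n$ of the cosine model with $\E_\sigma\sup_u\frac1n\sum_j\sigma_jF(u,x_j)\ge c$. We make them distinct by attaching the index $j$, which the circuit ignores. Let $\epsilon=(c/3)\min\{1,\sqrt{n/N}\}$ and choose $\sigma$ uniformly. An example consists of a uniformly chosen $x_j$ and a label of mean $\epsilon\sigma_j$. On average over $\sigma$ the best hypothesis in the box has error at most $(1-\epsilon c)/2$.

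Flipping one sign $\sigma_j$ changes the distribution of $N$ examples by at most $3\epsilon^2N/n$ in relative entropy. By Pinsker's inequality the output $g$ of any learner satisfies
\[\E\,\sigma_jg(x_j)\le\sqrt{3\epsilon^2N/(2n)}\le c/2.\]
Its expected error is therefore at least $(1-\epsilon c/2)/2$. For some $\sigma$ the expected excess error is at least $\epsilon c/4$.
\qquad\end{proof}

\section{Conclusions}

We have shown that the generalization error of a quantum circuit is controlled by the distance its parameters may move, at the rate $1/\sqrt N$ and with no dependence on the number of gates. For unitary gates the worst case over all circuits is now known up to a constant factor for boxes, for Euclidean balls, and for $\ell_1$-balls of radius at least $1$. The upper bounds for these gates use nothing but the derivative estimate of Lemma \ref{lem:smooth}. They therefore hold for every model whose output is a bounded function of the parameters with derivatives of this size.

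Some questions remain.
\begin{remunerate}
\item Can the square in Theorem \ref{thm:channels} be removed? Is there a version of that theorem in which the distances $\Delta_t$ are determined after training?
\item Find $R^*_N(\Theta)$ up to a constant factor for an arbitrary convex set $\Theta$.
\item Our lower bounds use entangled inputs. How much smaller is the complexity of shallow circuits on product inputs?
\item Can the estimator of Lemma \ref{lem:heat} be made into a certificate that is numerically useful for circuits trained in practice?
\end{remunerate}

\end{document}
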